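\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\est}{\tilde{d}}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\abs}[1]{\left|{#1}\right|}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Breaking the $2k$ Barrier for $n$-Pairs Shortest Paths\\ in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We study the task of approximating the distances between $n$ given pairs of
    nodes in a weighted, undirected graph with $n$ nodes and $m$ edges. The
    distance oracle of Thorup and Zwick~[JACM'05] yields a
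    $(2k-1)$-approximation in $\Ot(mn^{1/k})$ time. Several recent algorithms
    lower the leading constant $2$, but they all spend an extra $n^{1+2/k}$
    time, which cancels the gain when $m=O(n)$. For such graphs the best known
    factor has remained $2k-O(1)$, and it was open whether $(2-\Omega(1))k$ is
    possible.

    We show that it is. We give one algorithm running in $\Ot(mn^{1/k})$ time
    and prove two bounds on its approximation factor. The first is
    $2\ceil{2k/3}-1$, which improves on the $2k-3$ of Chechik, Hoch and
    Lifshitz~[SODA'25] for every $k\ge6$. The second is $8k/7+O(1)$. This comes
    within a factor $8/7+o(1)$ of the $k$-approximation asked for by
    Dalirrooyfard, Jin, Vassilevska Williams and Wein~[FOCS'22], but does not
    reach it.
\end{abstract}

\section{Introduction}
In the \emph{$n$-pairs shortest paths} problem ($n$-PSP) we are given an
undirected graph with $n$ nodes, $m$ edges and positive edge lengths, together
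with $O(n)$ pairs of nodes, and we must report the distance of each pair. An
algorithm is an \emph{$(\alpha,\beta)$-approximation} if for a pair at distance
$d$ it reports a value $\est$ with $d\le\est\le\alpha d+\beta$. When $\beta=0$
we call it an \emph{$\alpha$-approximation}.

The problem goes back to the 1990s~\cite{ACIM99,Cohen98}. For a long time the
best trade-off came from the distance oracle of Thorup and Zwick~\cite{TZ05},
which gives a $(2k-1)$-approximation in $\Ot(mn^{1/k})$ time for every integer
$k\ge1$. Dalirrooyfard, Jin, Vassilevska Williams and Wein~\cite{DJVW22} began a
systematic study of whether one can do better. They obtained the factor $2k-2$
in the same time and asked whether the factor $k$ is possible. Chechik, Hoch and
Lifshitz~\cite{CHL25} reached $2k-3$.

All larger improvements come with a larger running time, namely
$\Ot(mn^{1/k}+n^{1+2/k})$. Within this bound, Chechik et al.~\cite{CHL25} gave a
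multiplicative factor of about $4k/3$ for unweighted graphs. Kadria, Roditty and
Vassilevska Williams~\cite{KRV26} gave a $1.622k$-approximation for weighted
graphs. Very recently Chechik, Lifshitz, Kadria and Roditty~\cite{CLKR26} gave a
$(k,k-1)$-approximation for unweighted graphs.

The extra term is harmless when $m\ge n^{1+1/k}$, but it dominates in sparser
graphs. When $m=O(n)$, the Thorup--Zwick oracle with parameter $\ceil{k/2}$
already gives a $k$-approximation in $\Ot(n^{1+2/k})$ time, so these results
bring no improvement at all. To the best of our knowledge, no
$(2-\Omega(1))k$-approximation in $\Ot(mn^{1/k})$ time was known, even for
unweighted graphs of constant degree.

\subsection{Our contribution}
Two questions guide this work. Can the leading constant $2$ be beaten in
$\Ot(mn^{1/k})$ time on all graphs? If so, how close to $1$ can it be brought?
Our first theorem settles the first question.

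\begin{theorem}\label{thm:simple}
    Let $G$ be a weighted, undirected graph with $n$ nodes and $m$ edges, and
    let $2\le k\le\log n$ be an integer. There is a
    $\left(2\ceil{2k/3}-1\right)$-approximation algorithm for $n$-PSP on $G$
    with expected running time $\Ot(mn^{1/k})$.
\end{theorem}

This equals $2k-3$ for $k=3,4,5$ and is smaller for all $k\ge6$. For large $k$
the same algorithm does considerably better, which is our main result.

\begin{theorem}\label{thm:main}
    The algorithm of Theorem~\ref{thm:simple} is also an
    $\left(\frac{8}{7}k+20\right)$-approximation.
\end{theorem}

We have not tried to optimize the additive constant. Stated in terms of the
approximation factor $\alpha$, Theorem~\ref{thm:main} lowers the running time on
graphs with $O(n)$ edges from $n^{1+2/\alpha+O(1/\alpha^2)}$ to
$n^{1+8/(7\alpha)+O(1/\alpha^2)}$. The question of~\cite{DJVW22} corresponds to
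the exponent $1+1/\alpha$. We thus close six sevenths of the gap in the leading
term, and the rest remains open.

Both approximation bounds hold for every outcome of the random choices. The
pairs need not be known in advance: after $\Ot(mn^{1/k})$ preprocessing time,
each pair is answered in $\Ot(n^{1/k})$ time. For unweighted graphs of any
density, we can also bring the multiplicative factor $k$ of~\cite{CLKR26} down
to about $4k/7$ within their time bound, at the price of a larger additive
error.

\begin{corollary}\label{cor:unweighted}
    For every fixed integer $k\ge2$ there is a constant $\beta$ and a
    $\left(\frac47k+34,\beta\right)$-approximation algorithm for $n$-PSP in
    unweighted, undirected graphs with expected running time
    $\Ot(mn^{1/k^2}+n^{1+2/k})$.
\end{corollary}

The proof of the corollary is in Appendix~\ref{app:proofs}.

Our analysis resembles the approach that Dahlgaard, Knudsen and
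St\"ockel~\cite{DKS17} used to approximate the girth. They measure, at
\emph{every} node of the unknown shortest cycle, the radius at which the ball
around it exceeds a given size. Either this radius is small somewhere, and a
sampled node lies near the cycle, or it is large everywhere, and a truncated
search gets around the cycle. They also use a ladder of sampling rates, in which
each failed rung forces the ball around the cycle to grow by a factor $n^{1/k}$.
We measure similar radii at every point of the unknown shortest path, and we
too show that each failed search forces a ball to grow. Two things are different. We
let the center of the ball move back and forth along the path, so that a failure
increases the radius only by the distance moved. We also couple small radii with
large ones: slow growth at radius $r$ forces fast growth at radius $K-r$, where
$2K+1$ is the factor we aim for.

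\subsection{Related work}
Our algorithm uses the sampling hierarchy and the bunches of Thorup and
Zwick~\cite{TZ05}. Intersecting two bunches at query time is due to Agarwal,
Godfrey and Har-Peled~\cite{AGH11}. The closest earlier algorithm is that
of~\cite{CHL25}, simplified in~\cite{KRV26} and analyzed further
in~\cite{CLKR26}. It stores a table entry for every two members of the bunch of
a node, and a query tries all pairs from two bunches. These two steps cause the
term $n^{1+2/k}$. We keep the table, but only combine sets whose sizes multiply
to $\Ot(n^{1/k})$. Creating table entries from edges, in order to cope with long
edges, is in the spirit of the heavy-edge technique of~\cite{KRV26}.

Kadria and Roditty~\cite{KR25} gave several trade-offs for oracles with
non-constant query time, and their analysis also uses interior nodes of the
shortest path. With construction time $\Ot(mn^{1/k})$ they obtain the factor
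$2k-3$. For factors below $2$, nearly tight bounds for combinatorial algorithms
follow from~\cite{Agarwal14,DJVW22}. Lower bounds of the form
$m^{1+\Omega(1/k)}$ for $k$-approximation were derived in~\cite{ABKZ22,ABF23}
from the 3SUM or APSP hypotheses, both of which have since been
refuted~\cite{AW26}.

\section{Preliminaries}
Throughout, $G=(V,E)$ is connected and undirected. The length of an edge $xy$ is
$\omega(x,y)>0$, and we put $\omega(x,x)=0$. Distances are denoted by
$d(\cdot,\cdot)$, and the distance to the empty set is $\infty$. The notation
$\Ot$ hides factors polynomial in $\log n$, and hence in $k$.

We use a Thorup--Zwick hierarchy with twice the usual number of levels. Let
$A_0=V$. For $1\le i\le 2k-1$, let $A_i$ contain each node of $A_{i-1}$
independently with probability $n^{-1/(2k)}$. Let $A_i=\emptyset$ for $i\ge2k$.
For a node $x$ put $h_i(x)=d(x,A_i)$. If $A_i\ne\emptyset$, we fix a node
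$p_i(x)\in A_i$ closest to $x$, called the \emph{pivot}, and for
$\ell\in\{0,1,2\}$ we define the \emph{bunch of width $\ell$} by
\begin{equation}\label{eq:bunch}
    B_i^\ell(x)=\{p_i(x)\}\cup\{a\in A_i : d(x,a)<h_{i+\ell}(x)\}\ .
\end{equation}
If $A_i=\emptyset$ the bunch is empty. Note that a bunch of width $0$ contains
only the pivot. The next lemma is essentially from~\cite{TZ05}.

\begin{lemma}\label{lem:bunches}
    For any constant $c$, with probability $1-n^{-c}$ every bunch of width $\ell$
    has size $O(n^{\ell/(2k)}\log n)$. In that case all bunches, with the
    distances to their members, can be computed in $\Ot(mn^{1/k})$ time.
\end{lemma}
\begin{proof}
    Let $\ell\in\{1,2\}$. If $i+\ell<2k$, fix $A_i$ and list its nodes by
    distance from $x$. Each belongs to $A_{i+\ell}$ independently with
    probability $n^{-\ell/(2k)}$. Apart from the pivot, all members of
    $B_i^\ell(x)$ precede the first such node, which gives the size bound. If
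    $i+\ell\ge2k$, the expected size of $A_i$ is at most $n^{\ell/(2k)}$ and we
    apply a Chernoff bound. A union bound covers all $x$, $i$ and $\ell$.

    One run of Dijkstra's algorithm per level finds all $h_i(x)$ and $p_i(x)$.
    For $a\in A_i$ let $C=\{x : d(x,a)<h_{i+\ell}(x)\}$. By the triangle
    inequality, if $x\in C$ then every node on a shortest path from $a$ to $x$
    lies in $C$. A search from $a$ that enters only nodes of $C$ therefore finds
    $C$ with the right distances in $\Ot(1+\sum_{x\in C}\deg(x))$ time. Summing
    over $a$ gives $\Ot(n+\sum_x\deg(x)\abs{B_i^\ell(x)})=\Ot(mn^{1/k})$.
\end{proof}

Both theorems concern the following algorithm.

\begin{definition}\label{defn:algo}
    The algorithm computes all bunches and then fills a dictionary $T$, in which
    missing entries count as $\infty$. For every ordered pair $(x,y)$ with $x=y$
    or $xy\in E$, all levels $i,j$, all widths with $\ell+\ell'\le2$, and all
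    $a\in B_i^\ell(x)$ and $b\in B_j^{\ell'}(y)$, it sets
    \[
        T[a,b]\gets\min\{T[a,b],\ d(a,x)+\omega(x,y)+d(y,b)\}\ .
    \]
    For a pair $(s,t)$ it returns the smallest value $\est$ among
    \begin{enumerate}[label=(\roman*)]
        \item $d(s,a)+d(a,t)$, over all $i$ and all
            $a\in B_i^2(s)\cap B_i^2(t)$, and
        \item $d(s,a)+T[a,b]+d(b,t)$, over all $i,j$, all $\ell+\ell'\le2$, and
            all $a\in B_i^\ell(s)$ and $b\in B_j^{\ell'}(t)$.
    \end{enumerate}
\end{definition}

By Lemma~\ref{lem:bunches}, two bunches of total width at most $2$ give rise to
$\Ot(n^{1/k})$ pairs $(a,b)$. Filling $T$ thus takes $\Ot(mn^{1/k})$ time, and
each pair $(s,t)$ takes $\Ot(n^{1/k})$ time. The running time is polynomial even
when Lemma~\ref{lem:bunches} fails, so the expected total is $\Ot(mn^{1/k})$.
Every finite candidate for $\est$ is the length of a walk from $s$ to $t$, so
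$\est\ge d(s,t)$, and $\est=0$ if $s=t$. What remains is to bound $\est$ from
above.

For the analysis we fix the sets $A_i$, a pair $s\ne t$ and a shortest path
between them, and we scale the lengths so that $d(s,t)=1$. We regard edges as
line segments and identify the path with the interval $[0,1]$, where $0=s$ and
$1=t$. If the point $\lambda$ lies inside an edge $xy$ at distance $\theta$ from
$x$, its distance to a node $a$ is
\[
    d(\lambda,a)=\min\{\theta+d(x,a),\ \omega(x,y)-\theta+d(y,a)\}\ .
\]
We put $h_i(\lambda)=d(\lambda,A_i)$. We choose the pivot $p_i(\lambda)$ to be
$p_i(x)$ if $h_i(\lambda)=\theta+h_i(x)$ and $p_i(y)$ otherwise, and we define
$B_i^\ell(\lambda)$ by~\eqref{eq:bunch}. The functions $d(\cdot,a)$ and $h_i$
(when finite) are $1$-Lipschitz on $[0,1]$, and $h_i\le h_{i+1}$. The table
serves interior points as well as nodes.

\begin{lemma}\label{lem:interior}
    Let $\mu\in[0,1]$ and $\ell+\ell'\le2$. If $a\in B_i^\ell(\mu)$ and
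    $b\in B_j^{\ell'}(\mu)$, then $T[a,b]\le d(\mu,a)+d(\mu,b)$.
\end{lemma}
\begin{proof}
    If $\mu$ is a node, take $x=y=\mu$ in Definition~\ref{defn:algo}. Otherwise
    we claim that the edge containing $\mu$ has an end $x$, at some distance
    $\theta$ from $\mu$ along the edge, with $d(\mu,a)=\theta+d(x,a)$ and
    $a\in B_i^\ell(x)$. For $a=p_i(\mu)$ this holds by the choice of the pivot.
    For any other $a$, take an end with $d(\mu,a)=\theta+d(x,a)$. Then
    $\theta+d(x,a)<h_{i+\ell}(\mu)\le\theta+h_{i+\ell}(x)$, so
    $a\in B_i^\ell(x)$. In the same way $b$ has an end $y$, at distance $\theta'$
    from $\mu$. Whether or not $x=y$, we have $\omega(x,y)\le\theta+\theta'$, and
    the update of $T[a,b]$ made for $(x,y)$ proves the lemma.
\end{proof}

\section{Breaking the \texorpdfstring{$2k$}{2k} barrier}\label{sec:simple}
This section sets up the growth argument and uses it to prove
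Theorem~\ref{thm:simple}.

For $\lambda\in[0,1]$ and $r\ge h_0(\lambda)$, define the \emph{level}
\[
    L(\lambda,r)=\max\{i : h_i(\lambda)\le r\}\in\{0,1,\ldots,2k-1\}\ .
\]
Informally, the ball of radius $r$ around $\lambda$ has about
$n^{L(\lambda,r)/(2k)}$ nodes. Since $h_0(\lambda)\le\min\{\lambda,1-\lambda\}$,
the level is defined for all $r\ge1/2$, and for all $r\ge0$ at the two ends of
the path.

We think of $r$ as time, and of a \emph{token} that travels on $[0,1]$ at unit
speed. A \emph{move} from $\lambda$ to $\lambda'$ started at time $r$ has
\emph{gain}
\[
    g_r(\lambda,\lambda')=L(\lambda',r+\abs{\lambda-\lambda'})-L(\lambda,r)\ .
\]
Gains are non-negative because each $h_i$ is $1$-Lipschitz, and waiting in place
never lowers the level either. Hence \emph{the total gain of the token is at
most $2k-1$}. We will show that if $\est$ were too large, the token could gain
$2k$.

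The link to the algorithm is that a move of small gain keeps the pivot inside a
narrow bunch. Let $i=L(\lambda,r)$, $a=p_i(\lambda)$ and $\ell\in\{1,2\}$. Then
\begin{equation}\label{eq:cheap}
    d(\lambda',a)\le r+\abs{\lambda-\lambda'}\ ,\qquad\text{and}\qquad
    g_r(\lambda,\lambda')<\ell\ \Longrightarrow\ a\in B_i^\ell(\lambda')\ .
\end{equation}
Indeed, a gain below $\ell$ means that
$h_{i+\ell}(\lambda')>r+\abs{\lambda-\lambda'}$.

\begin{lemma}\label{lem:tests}
    The following hold whenever the gains involved are defined.
    \begin{enumerate}[label=(\alph*)]
        \item If $\est>2r+1$, then $g_r(\lambda,0)\ge2$ or
            $g_r(\lambda,1)\ge2$.
        \item If $\est>2(r+r')+1$, then $g_r(0,\mu)\ge2$ or
            $g_{r'}(\mu,1)\ge2$.
        \item If $\est>2(r+r')+1$ and $\lambda\le\mu$, then
            $g_r(\lambda,0)\ge2$ or $g_r(\lambda,\mu)\ge1$ or
            $g_{r'}(1,\mu)\ge1$.
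    \end{enumerate}
    So do their mirror images, obtained by reflecting $[0,1]$ about $1/2$.
\end{lemma}
\begin{proof}
    In each case we assume that all the listed inequalities on gains fail, and we
    use~\eqref{eq:cheap} to find a candidate that contradicts the bound on    $\est$.

    (a) Let $i=L(\lambda,r)$. Then $p_i(\lambda)\in B_i^2(s)\cap B_i^2(t)$, so
    $\est\le(r+\lambda)+(r+1-\lambda)=2r+1$.

    (b) Let $i=L(0,r)$, $a=p_i(0)$, $j=L(\mu,r')$ and $b=p_j(\mu)$. Then
    \[
        a\in B_i^0(s)\cap B_i^2(\mu)\qquad\text{and}\qquad
        b\in B_j^0(\mu)\cap B_j^2(t)\ .
    \]
    The widths at $\mu$ sum to $2$, so Lemma~\ref{lem:interior} gives
    $T[a,b]\le(r+\mu)+r'$. The widths at $s$ and $t$ also sum to $2$, so the
    query tries $(a,b)$. Hence
    $\est\le r+(r+\mu)+r'+(r'+1-\mu)=2(r+r')+1$.

    (c) Let $i=L(\lambda,r)$, $a=p_i(\lambda)$, $j=L(1,r')$ and $b=p_j(1)$. Then
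    \[
        a\in B_i^2(s)\cap B_i^1(\mu)\qquad\text{and}\qquad
        b\in B_j^1(\mu)\cap B_j^0(t)\ .
    \]
    As in (b) we get
    $\est\le(r+\lambda)+(r+\mu-\lambda)+(r'+1-\mu)+r'=2(r+r')+1$.

    The mirror images follow because the algorithm treats $s$ and $t$ alike.
\end{proof}

We call a move from one end of the path to the other a \emph{crossing}.

\begin{lemma}\label{lem:crossing}
    A crossing started at time $r\ge0$ gains at least $2$ if $\est>2r+1$, and at
    least $4$ if $\est>4r+3$.
\end{lemma}
\begin{proof}
    By symmetry we may assume that the crossing starts at $0$. The first claim is
    Lemma~\ref{lem:tests}(a) with $\lambda=0$, since $g_r(0,0)=0$.

    Now let $\est>4r+3$ and $i=L(0,r)$. Consider the set of points
    $\lambda\in[0,1]$ with $h_{i+2}(\lambda)\le r+\lambda$, that is, with
    $g_r(0,\lambda)\ge2$. It is closed, it contains $1$ by the first claim, and
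    it does not contain $0$. Let $\mu>0$ be its smallest point. Take any
    $\eta\in(0,\mu)$ with $\est>4r+3+2\eta$, and put
    \[
        \mu'=\mu-\eta\ ,\qquad r'=r+\mu+\eta\ .
    \]
    Then $h_{i+2}(\mu')\le h_{i+2}(\mu)+\eta\le r'$, so $L(\mu',r')\ge i+2$.
    Moreover $g_r(0,\mu')<2$ by the choice of $\mu$, and $\est>2(r+r')+1$.
    Lemma~\ref{lem:tests}(b) therefore gives $g_{r'}(\mu',1)\ge2$, and so
    \[
        h_{i+4}(1)\le r'+1-\mu'=r+1+2\eta\ .
    \]
    Letting $\eta$ tend to $0$ shows that $L(1,r+1)\ge i+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
    The running time was bounded after Definition~\ref{defn:algo}. Let
    $j=\lfloor k/3\rfloor$, so that $k-j=\ceil{2k/3}$, and suppose that
    $\est>2(k-j)-1$. Place the token at $0$ and let it start a crossing at each
    of the times $r=0,1,\ldots,k-j-1$. All these times satisfy $\est>2r+1$. The
    first $j$ of them also satisfy $4r+3\le4j-1\le2(k-j)-1<\est$. By
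    Lemma~\ref{lem:crossing} the token gains at least $4j+2(k-2j)=2k$, which is
    impossible.
\end{proof}

\section{An \texorpdfstring{$(8k/7+O(1))$}{(8k/7+O(1))}-approximation}
\label{sec:main}
We turn to Theorem~\ref{thm:main}. Suppose that $\est>2K+1$. The token of
Section~\ref{sec:simple} gains $4$ per unit of time until about time $K/2$, and
only $2$ per unit from then until time $K$. To do better, we use that parts (b)
and (c) of Lemma~\ref{lem:tests} involve two separate times. As long as a short
move near an end of the path has a large gain, the token profits by repeating
it. Once that move has a small gain at some time $y$, it constrains other moves
at all times up to $K-y$. We will arrange for the rates of gain at times $y$ and
$K-y$ to add up to $7$.

For $\ell\in\{1,2\}$ let
\[
    \tau_\ell(\lambda,\lambda')=\min\{r\ge1/2 : g_r(\lambda,\lambda')<\ell\}\ .
\]
The minimum exists because $r\mapsto g_r(\lambda,\lambda')$ is a
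right-continuous step function that is eventually $0$. A \emph{round} is a
sequence of one or two moves. It has \emph{rate} $\rho$ if its gain is at least
$\rho$ times its duration. The next two lemmas supply rounds for late times.

\begin{lemma}\label{lem:oneside}
    Suppose that $\est>2K+1$, $0<\lambda\le1/3$ and $\tau_2(\lambda,0)\le y$. At
    any time $r$ with $1/2\le r\le K-y-2(1-\lambda)$, a token at $\lambda$ has a
    round that ends at $\lambda$, lasts at most $2(1-\lambda)$ and has rate
    $2/(1-\lambda)$. The mirror image holds as well.
\end{lemma}
\begin{proof}
    If $g_r(\lambda,0)\ge2$, the token moves to $0$ and back. This gains at least
    $2$ in time $2\lambda$, and $1/\lambda\ge2/(1-\lambda)$ because
    $\lambda\le1/3$.

    Otherwise $g_r(\lambda,1)\ge2$ by Lemma~\ref{lem:tests}(a), and the token
    moves to $1$ and back. The return starts at time $z=r+1-\lambda$. For
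    $r'=\tau_2(\lambda,0)$ we have $z+r'\le K$ and $g_{r'}(\lambda,0)<2$. The
    mirror image of Lemma~\ref{lem:tests}(b) thus gives $g_z(1,\lambda)\ge2$. The
    round gains at least $4$ in time $2(1-\lambda)$.
\end{proof}

\begin{lemma}\label{lem:twosides}
    Suppose that $\est>2K+1$, $\tau_1(0,1/3)\le y$ and $\tau_1(1,2/3)\le y$. At
    any time $r$ with $1/2\le r\le K-y$, a token in $\{1/3,2/3\}$ has a round
    that ends in $\{1/3,2/3\}$, lasts at most $2/3$ and has rate $3$.
\end{lemma}
\begin{proof}
    By symmetry we may assume that the token is at $1/3$. Apply
    Lemma~\ref{lem:tests}(c) with $\lambda=1/3$, $\mu=2/3$ and
    $r'=\tau_1(1,2/3)$. Its third alternative is excluded by the choice of $r'$.
    If $g_r(1/3,0)\ge2$, moving to $0$ and back gains at least $2$ in time $2/3$.
    Otherwise $g_r(1/3,2/3)\ge1$, and moving to $2/3$ gains at least $1$ in time
    $1/3$.
\end{proof}

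\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $K=(4k+66)/7$, so that $2K+1<8k/7+20$, and suppose that $\est>2K+1$.
    Define
    \begin{align*}
        \tau&=\min\Bigl\{\tau_2(\tfrac13,0),\ \tau_2(\tfrac23,1),\
            \max\bigl\{\tau_1(0,\tfrac13),\ \tau_1(1,\tfrac23)\bigr\}\Bigr\}\ ,\\
        y_1&=\min\bigl\{K/2,\ \tau_2(\tfrac15,0)\bigr\}\ ,\\
        y_2&=\max\bigl\{y_1,\ \min\{K/2,\tau\}\bigr\}\ .
    \end{align*}
    Then $1/2\le y_1\le y_2\le K/2$. We place the token at $0$ at time $1/2$ and
    divide the time up to $K$ into the six phases of Table~\ref{tab:phases}.

    \begin{table}[htbp]
        \centering
        \begin{tabular}{clccc}
            \toprule
            Phase & Time interval & Rate $\rho$ & Set-up time $\sigma$
                & Round length $\delta$\\
            \midrule
            1 & $[1/2,\ y_1]$      & $5$   & $0$   & $2/5$\\
            2 & $[y_1,\ y_2]$      & $9/2$ & $1$   & $2/3$\\
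            3 & $[y_2,\ K/2]$      & $4$   & $1/2$ & $1$\\
            4 & $[K/2,\ K-y_2]$    & $3$   & $2/3$ & $4/3$\\
            5 & $[K-y_2,\ K-y_1]$  & $5/2$ & $4/5$ & $8/5$\\
            6 & $[K-y_1,\ K]$      & $2$   & $1/2$ & $1$\\
            \bottomrule
        \end{tabular}
        \caption{The schedule of the token. The rates of phases $i$ and $7-i$ add
        up to $7$.}
        \label{tab:phases}
    \end{table}

    In a phase of length less than $\sigma+\delta$ the token simply waits. In any
    other phase it first spends at most $\sigma$ time travelling to a starting
    point. It then performs rounds of rate $\rho$, each lasting at most $\delta$,
    for as long as at least $\delta$ time remains. Finally it waits for the phase
    to end. In both cases a phase of length $I$ gains at least
    $\rho(I-\sigma-\delta)$. We now exhibit the rounds, assuming each time that
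    the phase has positive length.

    \emph{Phase 1.} A round goes from $0$ to $1/5$ and back. The return starts
    before time $y_1\le\tau_2(1/5,0)$, so the round gains at least $2$ in time
    $2/5$.

    \emph{Phase 2.} Since $y_2>y_1$ we have $y_2\le\tau$. Thus $\tau_2(1/3,0)$
    and $\tau_2(2/3,1)$ are both at least $y_2$, and so is one of $\tau_1(0,1/3)$
    and $\tau_1(1,2/3)$. If $\tau_1(0,1/3)\ge y_2$, the token starts at $0$, and
    a round goes to $1/3$ and back. It gains at least $1+2=3$ in time $2/3$.
    Otherwise we use the mirror image of this round, starting at $1$.

    \emph{Phase 3.} The token starts at the nearer end of the path, and the
    rounds are crossings. Each begins at a time $r\le K/2-1$, so $\est>4r+3$, and
    it gains at least $4$ by Lemma~\ref{lem:crossing}.

    \emph{Phase 4.} Since $y_2<K/2$ we have $\tau\le y_2$. If
    $\tau_2(1/3,0)\le y_2$, the token starts at $1/3$ and uses
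    Lemma~\ref{lem:oneside} with $\lambda=1/3$ and $y=y_2$. If
    $\tau_2(2/3,1)\le y_2$, it starts at $2/3$ and uses the mirror image. In the
    remaining case $\tau_1(0,1/3)$ and $\tau_1(1,2/3)$ are both at most $y_2$,
    and the token starts at $1/3$ and uses Lemma~\ref{lem:twosides} with $y=y_2$.
    In all three cases the rounds have rate $3$ and last at most $4/3$.

    \emph{Phase 5.} Since $y_1<y_2\le K/2$ we have $y_1=\tau_2(1/5,0)$. The token
    starts at $1/5$ and uses Lemma~\ref{lem:oneside} with $\lambda=1/5$ and
    $y=y_1$. These rounds have rate $5/2$ and last at most $8/5$.

    \emph{Phase 6.} The token starts at the nearer end, and the rounds are
    crossings. Each begins before time $K$ and gains at least $2$ by
    Lemma~\ref{lem:crossing}.

    It remains to add up the gains. The terms $\rho I$ sum to
    \[
        5\left(y_1-\tfrac12\right)+2y_1
        +\left(\tfrac92+\tfrac52\right)(y_2-y_1)
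        +(4+3)\left(\tfrac K2-y_2\right)=\tfrac72K-\tfrac52\ ,
    \]
    and the terms $\rho(\sigma+\delta)$ sum to
    $2+\frac{15}{2}+6+6+6+3=\frac{61}{2}$. The token therefore gains at least
    $\frac72K-33=2k$, which is impossible. Hence $\est\le2K+1$.
\end{proof}

\section{Conclusion and open problems}
The factor $2k-O(1)$ for $n$-PSP in $\Ot(mn^{1/k})$ time can be improved to
$8k/7+O(1)$ in all weighted, undirected graphs, including the sparsest ones. The
main problem left is that of~\cite{DJVW22}: is the factor $k$, or $k+o(k)$,
attainable in this time? We do not claim that $8/7$ is the best constant our
method can give. A finer hierarchy would offer more ways to split the width
between two bunches, and hence more inequalities like those of
Lemma~\ref{lem:tests}. The cases $k=4$ and $k=5$ also deserve attention, since
there Theorem~\ref{thm:simple} only matches the earlier bound. Finally, one may
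ask whether the same improvement is possible in graphs that undergo edge
deletions.

\appendix
\section{Omitted proofs}\label{app:proofs}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
    We use the following result of Thorup and Zwick~\cite{TZ06}. For every fixed
    $\eps>0$ and integer $\kappa\ge2$ there is a constant $\beta_0$ such that,
    given an unweighted graph $G$, one can compute in $\Ot(mn^{1/\kappa})$
    expected time a spanning subgraph $H$ with $O(n^{1+1/\kappa})$ edges that
    satisfies $d_H(u,v)\le(1+\eps)d_G(u,v)+\beta_0$ for all $u,v$.

    Take $\eps=1/k$ and $\kappa=k^2$, and run our algorithm on $H$ with parameter
    $k'=\ceil{k/2}+1$. Since
    \[
        \frac1{k'}+\frac1\kappa\le\frac2{k+2}+\frac1{k^2}\le\frac2k\ ,
    \]
    this takes $\Ot(n^{1+2/k})$ expected time. The estimates are at least the
    distances in $H$, and hence at least those in $G$. By Theorem~\ref{thm:main}
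    they exceed the distances in $H$ by a factor of at most
    $8k'/7+20\le4k/7+22$. With respect to $G$, the multiplicative error is
    therefore at most $(1+1/k)(4k/7+22)\le4k/7+34$, and the additive error is at
    most $\beta=(4k/7+22)\beta_0$.
\end{proof}

\end{document}
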